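# A short proof of Stanley's sign-imbalance formula

Claude

*Autonomous unpublished manuscript*

**Abstract.** Stanley conjectured, and Lam proved, a weighted refinement of the fact that the signs of all standard Young tableaux with $m$ cells sum to $2^{\lfloor m/2\rfloor}$. We prove the full weighted formula by evaluating two sums over the corners of a Young diagram and then inducting on $m$. The proof uses no insertion algorithm, no domino or chess tableaux, and no quoted result.

## 1. Introduction

We identify a partition $\lambda$ with its diagram $\{(i,j):1\le j\le\lambda_i\}$, with rows numbered from the top, and write $\lambda'$ for its conjugate. The *sign* of a standard Young tableau is the sign of the permutation obtained by reading its rows from left to right, top row first. The *sign-imbalance* $I_\lambda$ is the sum of the signs of all standard Young tableaux of shape $\lambda$. Put
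$$v(\lambda)=\sum_i\lfloor\lambda_i/2\rfloor,\qquad d(\lambda)=\sum_i\lfloor\lambda_{2i}/2\rfloor .$$

**Theorem.** *For every $m\ge0$,*
$$\sum_{\lambda\vdash m}x^{v(\lambda)}y^{v(\lambda')}q^{d(\lambda)}t^{d(\lambda')}\,I_\lambda=(x+y)^{\lfloor m/2\rfloor}.$$

This is Stanley's "$2^{\lfloor n/2\rfloor}$ conjecture" [9, §3], first proved by Lam [4, §4].

### Previous proofs

We know of three proofs of the full statement. Each rests on an insertion algorithm.

- Lam [4] reduces to domino tableaux and applies White's formula for their signs [10]. He passes to signed involutions by domino insertion, using the color-to-spin property of Shimozono and White [6]. He tracks the weights through symmetric growth diagrams and finishes with a sign-reversing involution.
- Sjöstrand [7] reduces to chess tableaux and determines how Schensted insertion changes signs. He combines this with a bijection for inserting increasing words, an evaluation of Gaussian binomial coefficients at $-1$, and a formula relating $I_{\lambda'}$ to $I_\lambda$. His argument also gives a finer cancellation theorem, which we do not treat.
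- Kim [3] extends Lam's argument to skew shapes by constructing a skew domino Schensted correspondence.

For the unweighted case $\sum_{\lambda\vdash m}I_\lambda=2^{\lfloor m/2\rfloor}$, Lam [5] later gave a simpler proof using up and down operators with $DU+UD=1$. This is a signed version of the method of Stanley [8] and Fomin [2], and a related operator calculation appears in [9]. The operators in [5] have coefficients $\pm1$ and do not carry the variables $x,y,q,t$.

### What is new

We take the operator framework from [5] and make it prove the whole theorem. The new ingredients are a weighted down operator and the corner identity (2) below. In the unweighted argument, addable and removable corners cancel in pairs. With weights they do not. We group them by rows instead: the contributions of the rows of odd length alternate in sign, and so do those of the rows of even length.

This observation replaces both the insertion algorithm and the reduction to special tableaux. Section 2 is the complete proof, starting from the definitions. Section 3 derives a skew version from the same identities.

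## 2. The proof

Put $z=xyqt$. Define functions $f,g,h$ on $\mathbb Z^2$, of period $2$ in each coordinate, by their values on $\{1,2\}^2$:
$$f=\begin{pmatrix}1&x\\ y&z\end{pmatrix},\qquad g=\begin{pmatrix}z&-y\\ x&-1\end{pmatrix},\qquad h=\begin{pmatrix}z&-xy\\ xy&-z\end{pmatrix}.$$
By inspection, $h(i,j)=f(i,j)\,g(i,j)$, and
$$(-1)^j g(i,j)=-f(i+1,j+1),\qquad h(i,j)=-h(i+1,j+1).\tag{1}$$

Let $w(\lambda)=\prod_{s\in\lambda}f(s)$, a weight of the kind studied by Boulet [1]. Note that $v(\lambda)$ counts the cells of $\lambda$ in even columns, $v(\lambda')$ counts those in even rows, and $d(\lambda)=d(\lambda')$ counts those in both. So the sum in the theorem is
$$S_m=\sum_{\lambda\vdash m}w(\lambda)\,I_\lambda .$$

### Two sums over corners

Let $A(\lambda)$ and $R(\lambda)$ be the sets of cells that can be added to $\lambda$ and removed from $\lambda$, respectively, so that the result is a partition. For $s=(i,j)$ with $i\ge 1$, let
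$$\varepsilon_\lambda(s)=(-1)^{\lambda_{i+1}+\lambda_{i+2}+\cdots}.$$
The exponent is the number of cells of $\lambda$ in rows below $s$. Put $c_m=1$ for even $m$ and $c_m=x+y+z$ for odd $m$.

**Lemma 1.** *For every $\lambda\vdash m$,*
$$\sum_{a\in A(\lambda)}\varepsilon_\lambda(a)f(a)+\sum_{r\in R(\lambda)}\varepsilon_\lambda(r)g(r)=c_m,\tag{2}$$
$$\sum_{a\in A(\lambda)}h(a)+\sum_{r\in R(\lambda)}h(r)=z.\tag{3}$$

*Proof.* Write $\lambda=(\lambda_1,\dots,\lambda_L)$ with $L$ even, appending a zero part if necessary, and set $\lambda_{L+1}=0$. Put $a_i=(i,\lambda_i+1)$ and $r_i=(i,\lambda_i)$. Write $\varepsilon_i$ for the value of $\varepsilon_\lambda$ on row $i$.

The cell $a_1$ is always addable. Let $1\le i\le L$. If $\lambda_i>\lambda_{i+1}$, then $r_i$ is removable and $a_{i+1}$ is addable. If $\lambda_i=\lambda_{i+1}=j$, neither is. But in that case $r_i=(i,j)$, $a_{i+1}=(i+1,j+1)$ and $\varepsilon_i=(-1)^j\varepsilon_{i+1}$, so by (1) the terms they would contribute cancel, both in (2) and in (3). We may therefore sum over all of $a_1,\dots,a_{L+1}$ and $r_1,\dots,r_L$.

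The cell $a_{L+1}=(L+1,1)$ contributes $1$ to (2) and $z$ to (3). For $i\le L$, the joint contribution of $a_i$ and $r_i$ is read off from the three arrays:

| | contribution to (2) | contribution to (3) |
|---|---|---|
| $\lambda_i$ odd | $\varepsilon_i\,(x+z)$ | $(-1)^i(xy-z)$ |
| $\lambda_i$ even | $(-1)^i\varepsilon_i\,(y-1)$ | $(-1)^i(xy-z)$ |

Since $L$ is even, the contributions in the last column sum to zero. This proves (3).

For (2), suppose that $\lambda_{i+1},\dots,\lambda_L$ consists of $k$ odd parts and $l$ even parts. Then
$$\varepsilon_i=(-1)^k,\qquad (-1)^i\varepsilon_i=(-1)^l,$$
the second equality because $i+k+l=L$ is even. So, from the bottom up, the rows of odd length contribute $+(x+z),-(x+z),\dots$, and the rows of even length contribute $+(y-1),-(y-1),\dots$.

The number of rows of odd length has the parity of $m$. As $L$ is even, so does the number of rows of even length. The total is therefore $1$ if $m$ is even, and $1+(x+z)+(y-1)=x+y+z$ if $m$ is odd. ∎

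### Adding and removing a cell

On the free $\mathbb Z[x,y,q,t]$-module spanned by all partitions, define linear operators
$$U\lambda=\sum_{a\in A(\lambda)}\varepsilon_\lambda(a)\,(\lambda+a),\qquad D\lambda=\sum_{r\in R(\lambda)}\varepsilon_\lambda(r)\,h(r)\,(\lambda-r).$$
Here $\lambda+a$ and $\lambda-r$ denote the diagrams with the cell added or removed. Extend $w$ linearly to this module.

**Lemma 2.**

(a) $U^m\varnothing=\sum_{\lambda\vdash m}I_\lambda\,\lambda$.

(b) $w(U\lambda)+w(D\lambda)=c_m\,w(\lambda)$ *for every $\lambda\vdash m$.*

(c) $DU+UD=z\cdot\mathrm{id}$.

*Proof.* (a) Build a standard tableau by placing $1,2,\dots,m$ in turn. Placing a new largest entry in the cell $a$ creates one inversion for each entry in a lower row. So it multiplies the sign by $\varepsilon_\lambda(a)$, where $\lambda$ is the current shape.

(b) We have $w(\lambda+a)=f(a)w(\lambda)$ and $h(r)w(\lambda-r)=g(r)w(\lambda)$. So this is (2) multiplied by $w(\lambda)$.

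(c) Adding and removing the same cell, in either order, gives the same sign twice. Hence the coefficient of $\lambda$ in $(DU+UD)\lambda$ is the left side of (3), which equals $z$.

Any other partition that occurs has the form $\mu=\lambda+a-r$, with $a$ and $r$ in different rows. It occurs once in $DU\lambda$, through $\lambda\cup\mu$, and once in $UD\lambda$, through $\lambda\cap\mu$. Its coefficient is
$$h(r)\bigl(\varepsilon_\lambda(a)\,\varepsilon_{\lambda+a}(r)+\varepsilon_\lambda(r)\,\varepsilon_{\lambda-r}(a)\bigr).$$
Adding or removing the lower of the two cells reverses the sign attached to the upper one. Adding or removing the upper cell does not affect the sign attached to the lower one. So the two products are opposite, and the coefficient is $0$. ∎

### Proof of the theorem

Let $u_m=U^m\varnothing$, so that $S_m=w(u_m)$ by (a). We have $Du_0=0$, and (c) gives $Du_{m+1}=zu_m-UDu_m$. By induction,
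$$Du_m=0\quad(m\text{ even}),\qquad Du_m=z\,u_{m-1}\quad(m\text{ odd}).$$
By (b) and linearity, $S_{m+1}=c_mS_m-w(Du_m)$. Taking $m=2n$ and then $m=2n+1$, we get
$$S_{2n+1}=S_{2n},\qquad S_{2n+2}=(x+y+z)S_{2n+1}-zS_{2n}=(x+y)S_{2n}.$$
Since $S_0=1$, it follows that $S_m=(x+y)^{\lfloor m/2\rfloor}$. ∎

## 3. Skew shapes

Kim [3] extended the theorem to skew shapes using his skew domino correspondence. A formula of that kind also follows quickly from Lemma 2.

For $\alpha\subseteq\lambda$, let $I_{\lambda/\alpha}$ be the sum of the signs of those standard tableaux of shape $\lambda$ in which $\alpha$ is filled with $1,\dots,|\alpha|$ in reading order.

**Corollary.** *For every partition $\alpha$ and every $n\ge0$,*
$$\sum_{\lambda:\,|\lambda/\alpha|=2n}I_{\lambda/\alpha}\prod_{s\in\lambda/\alpha}f(s)=\sum_{k=0}^n(-1)^k\binom nk(x+y)^{n-k}\sum_{\mu:\,|\alpha/\mu|=2k}I_{\alpha/\mu}\prod_{s\in\alpha/\mu}g(s).$$

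*Proof.* The operator $U+D$ changes the parity of the size of a partition. Applying (b) twice therefore gives $w\circ(U+D)^2=(x+y+z)\,w$. By (c), this says
$$w\circ U^2=w\circ(x+y-D^2).$$
Also by (c), $DU^2=zU-UDU=U^2D$. Hence $w\circ U^{2n}=w\circ(x+y-D^2)^n$.

The argument for (a), together with $\varepsilon_\lambda(r)=\varepsilon_{\lambda-r}(r)$, gives
$$U^{2n}\alpha=\sum_{|\lambda/\alpha|=2n}I_{\lambda/\alpha}\,\lambda,\qquad D^{2k}\alpha=\sum_{|\alpha/\mu|=2k}I_{\alpha/\mu}\Bigl(\prod_{s\in\alpha/\mu}h(s)\Bigr)\mu .$$
Now evaluate $w\circ U^{2n}=w\circ(x+y-D^2)^n$ at $\alpha$, expand by the binomial theorem, and divide by $w(\alpha)$. ∎
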